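\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Sub}{\mathfrak{S}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the cycle theorem for subexpression graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shchigolev's theorem on the cycle space of the
subexpression graph $\Sub(\un{s},w)$ for an arbitrary Coxeter group. It uses
only the exchange condition and Matsumoto's theorem. It also gives a sharper
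result: the cycle space is spanned by triangles, squares and cycles of lengths
$n+2$, where $n$ is the finite order of a product of two distinct entries
of $\un{s}$. No other divisors of these orders are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Coxeter system $(W,S)$, an element $w\in W$ and an {\it expression}
$\un{s}=(s_1,\ldots,s_m)$, that is, a word in the alphabet $S$. The elements
$\un{\varepsilon}$ of $\{0,1\}^m$ are called {\it subexpressions} of $\un{s}$,
and $s_1^{\varepsilon_1}\cdots s_m^{\varepsilon_m}$ is called the {\it target}
of $\un{\varepsilon}$. The {\it subexpression graph} $\Sub(\un{s},w)$ has the
subexpressions with target $w$ as vertices, two of them being joined when they
differ at exactly two positions. Shchigolev~\cite{Shch} proved that this graph
is connected and that its cycle space is spanned by cycles of lengths $d+2$,
where $d$ is a positive divisor of the finite order of a product of at most
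two entries of $\un{s}$. We reprove both results, the second one in a stronger
form.

\begin{Theorem}\label{theorem:connected}
The graph $\Sub(\un{s},w)$ is connected for all $\un{s}$ and $w$.
\end{Theorem}

\begin{Theorem}\label{theorem:main}
Call a cycle of $\Sub(\un{s},w)$ short if its length is $3$, $4$ or
$\ord(ss')+2$ for some entries $s\ne s'$ of $\un{s}$ with $\ord(ss')<\infty$.
Then the short cycles span the cycle space of $\Sub(\un{s},w)$.
\end{Theorem}

\noindent
These lengths correspond to $d=1$, to $d=2$ (the order of a single entry) and
to $d=\ord(ss')$. Hence Theorem~\ref{theorem:main} implies
\cite[Theorem~2]{Shch}. For Weyl groups it gives the table below, where
type $A_1$ is covered by Remark~\ref{rem:A1}. In comparison with
\cite[Table~1]{Shch}, type $G_2$ no longer requires pentagons. No further
length can be dropped (Remark~\ref{rem:sharp}).

\medskip

\begin{center}
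\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
type & $A_1$ & $A_n$ $(n\ge2)$, $D_n$, $E_n$ & $B_2$ &
$B_n,C_n$ $(n\ge3)$, $F_4$ & $G_2$\\
\hline
lengths & 3 & 3, 4, 5 & 3, 4, 6 & 3, 4, 5, 6 & 3, 4, 8\\
\hline
\end{tabular}

\medskip

Table 1: Generating cycles for Weyl groups
\end{center}

\medskip

The only earlier proof known to us is that of~\cite{Shch}. It orders the
vertices and eliminates the largest vertex of a cycle. As this vertex is an
arbitrary subexpression, the argument has to project folded galleries to
dihedral reflection subgroups, straighten the resulting walks on a circle and
construct two two-parameter families of cycles. That method also controls the
position of the generating cycles in the order \cite[Section~5.3]{Shch}. We
use no order on the vertices and do not address this refinement. The idea that
the generators are triangles, squares and cycles of dihedral origin comes
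from~\cite{Shch}, but we use none of the results of that paper.

Our proof sorts the vertices into four blocks according to their first
{\it and} last entries. Each block is connected, and induction on $m$ takes
care of the cycles that stay within two adjacent blocks. Apart from a
degenerate case, it then suffices to find {\it one} short cycle going around
the four blocks. We are free to choose this cycle, so we build it from a
reduced expression, where it can be written down explicitly.

Several ingredients are familiar from the study of reduced words. Induction on
the first or the last letter is standard for the subword complexes of Knutson
and Miller~\cite{KM}, see also \cite[Section~3.3]{PS}. Our $(n+2)$-gon is a
copy of the cluster complex of rank two, in the subword model of Ceballos,
Labb\'e and Stump~\cite{CLS}. Postnikov and Grinberg~\cite{PG} follow dihedral
sequences of reflections along braid moves, as we do in
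Section~\ref{Braid_segments}. Lemma~\ref{lemma:segment} is an instance of the
known behaviour of reflection orders on dihedral subgroups~\cite{Dyer}; we
include a direct proof.

Section~\ref{Basics} lists the textbook facts that we need.
Theorem~\ref{theorem:connected} is proved in Section~\ref{Subexpressions}, the
cycle around the four blocks is constructed in Section~\ref{Dihedral_cycles},
and Theorem~\ref{theorem:main} is proved in Section~\ref{Proof}.

\section{Basics}\label{Basics}

\subsection{Graphs}\label{Graphs}
Our graphs are finite and simple, and the empty graph counts as connected.
Sets of edges are added modulo~$2$, and a cycle is identified with its set of
edges. A set of edges is {\it even} if every vertex has even degree in it. The
even sets form the {\it cycle space}. Each of them is a disjoint union of
cycles.

Suppose that the vertices of a graph are distributed among finitely many
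disjoint {\it blocks}, each inducing a connected (possibly empty) subgraph.
For a set of edges $F$, let $\pi(F)$ be the set of those pairs of distinct
blocks that are joined by an odd number of edges of $F$. We view $\pi(F)$ as a
set of edges of the complete graph on the blocks. The map $\pi$ is linear. It
takes even sets to even sets, since the number of edges of $F$ leaving a block
has the same parity as the sum of the $F$-degrees of the vertices of this block.

\begin{lemma}\label{lemma:kernel}
An even set $F$ with $\pi(F)=\varnothing$ is a sum of cycles each of which
meets at most two blocks.
\end{lemma}

\begin{proof}
If $F$ has an edge between distinct blocks $B$ and $B'$, then it has a second
one. Complete these two edges to a cycle by a path in $B$ and a path in $B'$
(one of which may have length zero), and add this cycle to $F$. This preserves
the hypotheses and decreases the number of edges between distinct blocks. When
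no such edges remain, we have a union of cycles each lying in one block.
\end{proof}

\subsection{Coxeter groups}
Let $\ell$ be the length function of $(W,S)$. Multiplication by an element of
$S$ on either side changes $\ell$ by $\pm1$. If $s\ne s'$ belong to $S$ and
$n=\ord(ss')<\infty$, then replacing $n$ consecutive entries $s,s',s,\ldots$
of an expression with the $n$ entries $s',s,s',\ldots$ is called a
{\it braid move}. We use the following three facts; see
\cite[Theorem~1.5.1, Corollary~1.4.8, Theorem~3.3.1]{BB}.
\begin{itemize}
\item[(E)] ({\it Exchange condition.}) Let $y\in W$ and $s\in S$. If
$\ell(sy)<\ell(y)$, then any reduced expression for $y$ becomes an expression
for $sy$ after deleting a suitable entry. The same holds with $ys$ in place
of~$sy$.
\item[(D)] (A consequence of (E).) Any expression for $y$ contains a reduced
expression for $y$ as a subsequence.
\item[(M)] ({\it Matsumoto's theorem}~\cite{M}.) Any two reduced expressions
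for $y$ are connected by a sequence of braid moves.
\end{itemize}

The {\it reflection sequence} of a reduced expression $\un{r}=(r_1,\ldots,r_N)$
for $y$ consists of the involutions
$$
t_p=(r_1\cdots r_{p-1})\,r_p\,(r_1\cdots r_{p-1})^{-1},\qquad p=1,\ldots,N.
$$
Deleting $r_p$ from $\un{r}$ gives an expression for $t_py$. For $p<q$,
deleting $r_q$ and then $r_p$ gives an expression for $t_pt_qy$. In particular,
$t_pt_qy\ne y$, so $t_1,\ldots,t_N$ are pairwise distinct.

\section{Subexpressions}\label{Subexpressions}

\subsection{Connectedness}\label{Connectedness}
Suppose that an expression has a subexpression with target~$y$. By~(D), it has
a {\it reduced} one, that is, a subexpression $\un{\mu}$ whose $1$'s select a
reduced expression $\un{r}$ for $y$. Let $(t_1,\ldots,t_N)$ be the reflection
sequence of $\un{r}$. We write $\un{\mu}_p$ for the result of replacing the
$p$th $1$ of $\un{\mu}$ with $0$, and $\un{\mu}_{p,q}$ for the result of
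replacing both the $p$th and the $q$th $1$ with $0$. Then
\begin{equation}\label{eq:targets}
\un{\mu}_p\text{ has target }t_py,\qquad
\un{\mu}_{p,q}\text{ has target }t_pt_qy\ \text{ for }p<q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:connected}]
We use induction on $m$, the case $m=0$ being trivial. Write
$\un{s}=(\un{u},b)$ with $b\in S$. The vertices with last entry $f\in\{0,1\}$
induce a copy of $\Sub(\un{u},wb^f)$, which is connected by induction. It
remains to join the two copies if both are nonempty. Choose $f$ so that
$y=wb^f$ is the longer of $w$ and $wb$, and let $\un{\mu}$ be a reduced
subexpression of $\un{u}$ with target~$y$. By~(E), some $\un{\mu}_j$ has
target $yb$. Then $(\un{\mu},f)$ and $(\un{\mu}_j,1-f)$ are vertices of
$\Sub(\un{s},w)$ joined by an edge.
\end{proof}

\subsection{Four blocks}\label{Four_blocks}
Let $m\ge2$ and write $\un{s}=(a,\un{u},b)$ with $a,b\in S$. For
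$e,f\in\{0,1\}$, let the block $B_{ef}$ consist of the vertices of
$\Sub(\un{s},w)$ with first entry $e$ and last entry~$f$. These are the
sequences $(e,\un{\nu},f)$, where $\un{\nu}$ is a subexpression of $\un{u}$
with target $a^ewb^f$. We call $a^ewb^f$ the {\it label} of $B_{ef}$. This
block induces a copy of $\Sub(\un{u},a^ewb^f)$, which is connected by
Theorem~\ref{theorem:connected}. Thus Section~\ref{Graphs} applies.

Put $\bar e=1-e$ and $\bar f=1-f$. If $B_{ef}$ has label $y$, then the blocks
and their labels are
$$
\begin{array}{ccc}
B_{ef}&\text{---}&B_{e\bar f}\\[2pt]
|&&|\\[2pt]
B_{\bar ef}&\text{---}&B_{\bar e\bar f}
\end{array}
\qquad\qquad\qquad
\begin{array}{ccc}
y&\text{---}&yb\\[2pt]
|&&|\\[2pt]
ay&\text{---}&ayb
\end{array}
$$
Let $Q$ denote the $4$-cycle on the left. Two distinct blocks are
{\it adjacent} if they are joined in $Q$ and {\it opposite} otherwise. As
$y=a^ewb^f$, the conditions $y=ayb$, $ay=yb$ and $aw=wb$ are equivalent. An
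edge between opposite blocks must join some $(e,\un{\nu},f)$ to
$(\bar e,\un{\nu},\bar f)$, and so it forces their labels to coincide. Hence
there are two cases.
\begin{itemize}
\item {\it The generic case} $aw\ne wb$. No edge joins opposite blocks.
\item {\it The degenerate case} $aw=wb$. The map
$(e,\un{\nu},f)\mapsto(\bar e,\un{\nu},\bar f)$ is an isomorphism between the
subgraphs induced by opposite blocks. The edges between these blocks are
exactly those joining a vertex to its image.
\end{itemize}

\section{Dihedral cycles}\label{Dihedral_cycles}

\subsection{Braid segments}\label{Braid_segments}
Consider a braid move applied to $n=\ord(ss')$ consecutive entries
$s,s',s,\ldots$ of a reduced expression for $y$. Let $x$ be the product of the
preceding entries. The corresponding terms of the reflection sequence are
$$
\rho_k=x(ss')^{k-1}sx^{-1},\qquad k=1,\ldots,n.
$$
We call $(\rho_1,\ldots,\rho_n)$ a {\it braid segment} of $y$. Since
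$(s's)^{k-1}s'=(ss')^{n-k}s$, the move reverses this segment. It leaves the
other terms of the reflection sequence unchanged. In particular, the reverse
of a braid segment is a braid segment.

The element $c=xss'x^{-1}$ has order $n$, and $\rho_{k+1}=c\rho_k$ with indices
taken modulo $n$. Hence the terms of the segment form a right coset of
$\langle c\rangle$. As they are involutions, we also get
\begin{equation}\label{eq:rotation}
\rho_1\rho_2=\rho_2\rho_3=\cdots=\rho_{n-1}\rho_n=\rho_n\rho_1=c^{-1}.
\end{equation}

\begin{lemma}\label{lemma:segment}
Let $(\rho_1,\ldots,\rho_n)$ be a braid segment of $y$. The reflection sequence
of every reduced expression for $y$ contains $(\rho_1,\ldots,\rho_n)$ or
$(\rho_n,\ldots,\rho_1)$ as a subsequence.
\end{lemma}

\begin{proof}
This is true for one reduced expression, so by~(M) it suffices to show that it
remains true after a braid move. The move reverses a segment $R$ of consecutive
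terms. If $R$ contains at most one of $\rho_1,\ldots,\rho_n$, then their order
does not change. Otherwise $R$ contains $\rho_k$ and $\rho_{k+1}$ for some
$k<n$. The terms of $R$ form a right coset of some subgroup $H$, so
$c=\rho_{k+1}\rho_k^{-1}\in H$. Thus this coset $H\rho_k$ contains
$\langle c\rangle\rho_k=\{\rho_1,\ldots,\rho_n\}$, and the move reverses the
order of all these elements.
\end{proof}

\begin{corollary}\label{corollary:chain}
Let $\un{r}$ be a reduced expression for $y$ with reflection sequence
$(t_1,\ldots,t_N)$. Suppose that $t_iy=ay$ and $t_jy=yb$, where $a,b\in S$ and
$j<i$. Then there are entries $s\ne s'$ of $\un{r}$ with $n=\ord(ss')<\infty$
and indices $j=p_1<p_2<\cdots<p_n=i$ such that
$$
t_{p_k}t_{p_{k+1}}=t_it_j\qquad\text{for }k=1,\ldots,n-1.
$$
\end{corollary}

\begin{proof}
Both $ay$ and $yb$ are shorter than $y$. Hence $y$ has a reduced expression
$\un{r}'$ beginning with $a$ and a reduced expression $\un{r}''$ ending with
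$b$. The reflection sequence of $\un{r}'$ begins with $a=t_i$, and that of
$\un{r}''$ ends with $yby^{-1}=t_j$.

Connect $\un{r}$ to $\un{r}'$ by braid moves. As $j<i$, one of these moves
changes the relative order of $t_i$ and $t_j$, so its braid segment contains
both of them. Braid moves preserve the set of entries of an expression.
Therefore this segment has length $n=\ord(ss')$ for some entries $s\ne s'$
of~$\un{r}$.

Lemma~\ref{lemma:segment} applied to $\un{r}'$ and to $\un{r}''$ shows that
$t_i$ and $t_j$ are the two ends of the segment. Applied to $\un{r}$, it shows
that the segment or its reverse equals $(t_{p_1},\ldots,t_{p_n})$ for some
$p_1<\cdots<p_n$. Thus $p_1=j$ and $p_n=i$, and the required equalities
follow from~(\ref{eq:rotation}).
\end{proof}

\subsection{A cycle around the blocks}
We return to the notation of Section~\ref{Four_blocks}.

\begin{lemma}\label{lemma:around}
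In the generic case, if all four blocks are nonempty, then $\Sub(\un{s},w)$
contains a short cycle $C$ with $\pi(C)=Q$.
\end{lemma}

\begin{proof}
Let $B_{ef}$ be a block whose label $y$ has maximal length. Choose a reduced
subexpression $\un{\mu}$ of $\un{u}$ with target $y$ and use the notation of
Section~\ref{Connectedness}. The labels $ay$ and $yb$ are distinct and shorter
than $y$. By~(E), there are indices $i\ne j$ with $t_iy=ay$ and $t_jy=yb$. Then
$t_i=a$ and $t_it_jy=ayb$.

If $i<j$, let $C$ be the square
$$
(e,\un{\mu},f),\quad (e,\un{\mu}_j,\bar f),\quad
(\bar e,\un{\mu}_{i,j},\bar f),\quad (\bar e,\un{\mu}_i,f).
$$
If $j<i$, take $j=p_1<\cdots<p_n=i$ from Corollary~\ref{corollary:chain} and
let $C$ be the $(n+2)$-gon
$$
(e,\un{\mu},f),\ \ (e,\un{\mu}_{p_1},\bar f),\ \
(\bar e,\un{\mu}_{p_1,p_2},\bar f),\ \ (\bar e,\un{\mu}_{p_2,p_3},\bar f),\ \
\ldots,\ \ (\bar e,\un{\mu}_{p_{n-1},p_n},\bar f),\ \ (\bar e,\un{\mu}_{p_n},f).
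$$
By~(\ref{eq:targets}), in either list the middle parts have targets
$y,\,yb,\,ayb,\ldots,ayb,\,ay$. So all terms are vertices of $\Sub(\un{s},w)$.
They are pairwise distinct, and cyclically consecutive terms differ at exactly
two positions. Hence $C$ is a short cycle. It has exactly one edge between any
two adjacent blocks, so $\pi(C)=Q$.
\end{proof}

\begin{example}
Let $\ord(ss')=3$, $\un{s}=(s,s',s,s',s)$ and $w=s'ss'$. Then $y=w$, $j=1$,
$i=3$, and $C$ is the pentagon $01110$, $00111$, $10011$, $11001$, $11100$.
\end{example}

\section{Proof of Theorem~\ref{theorem:main}}\label{Proof}

\subsection{Triangles and squares}
We keep the notation of Section~\ref{Four_blocks}.

\begin{lemma}\label{lemma:squares}
A cycle lying in the union of two opposite blocks is a sum of squares and of
cycles each lying in one block.
\end{lemma}

\begin{proof}
In the generic case, the cycle itself lies in one block. In the degenerate
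case, each edge inside the second block forms a square with its copy in the
first block and two edges between the blocks. Adding such squares to the
cycle, we obtain an even set with no edges inside the second block. The
vertices of the second block have degree at most $1$ in this set, hence
degree~$0$. So the set lies in the first block.
\end{proof}

\begin{lemma}\label{lemma:triangles}
In the degenerate case, if all four blocks are nonempty, then $\Sub(\un{s},w)$
contains a complete graph on four vertices, one from each block.
\end{lemma}

\begin{proof}
Let $B_{ef}$ be a block whose label $y$ has maximal length and let $\un{\mu}$
be a reduced subexpression of $\un{u}$ with target $y=ayb$. By~(E), some
$\un{\mu}_i$ has target $ay=yb$. Take the vertices $(e,\un{\mu},f)$,
$(\bar e,\un{\mu},\bar f)$, $(\bar e,\un{\mu}_i,f)$ and $(e,\un{\mu}_i,\bar f)$.
\end{proof}

\subsection{Generating cycles}
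It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We use induction on $m$. For $m\le1$, there are no edges. Let $m\ge2$ and let
$Z$ be the span of the short cycles of $\Sub(\un{s},w)$.

Two adjacent blocks together induce a copy of $\Sub((\un{u},b),a^ew)$ or of
$\Sub((a,\un{u}),wb^f)$. The short cycles of these graphs are also short in
$\Sub(\un{s},w)$. So, by induction, $Z$ contains all cycles lying in the union
of two adjacent blocks, and in particular all cycles lying in one block. By
Lemma~\ref{lemma:squares}, it also contains all cycles lying in the union of
two opposite blocks. Hence, by Lemma~\ref{lemma:kernel}, it contains every even
set in the kernel of~$\pi$.

Now let $F$ be an even set with $\pi(F)\ne\varnothing$. It suffices to find
$C\in Z$ with $\pi(C)=\pi(F)$, for then $F+C\in Z$. Being a nonempty even set
in the complete graph on the four blocks, $\pi(F)$ is a cycle of length $3$
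or~$4$. The blocks on this cycle are nonempty.

In the generic case, $\pi(F)\subset Q$, whence $\pi(F)=Q$. Thus
Lemma~\ref{lemma:around} provides~$C$.

In the degenerate case, at least three blocks are nonempty and opposite blocks
are isomorphic, so all four are nonempty. Let $C$ be the copy of $\pi(F)$ in
the complete graph of Lemma~\ref{lemma:triangles}. It is a triangle or a sum of
two triangles, so $C\in Z$.
\end{proof}

\begin{remark}\label{rem:A1}
In type $A_1$, triangles suffice. Indeed, only the degenerate case occurs, so
the only squares used above are those of Lemma~\ref{lemma:squares}. Such a
square consists of a vertex $\un{\varepsilon}$ and the sequences that differ
from it at the sets of positions $\{p,q\}$, $\{p',q'\}$ and $\{p,q,p',q'\}$,
for some distinct $p,q,p',q'$. The sequence that differs from
$\un{\varepsilon}$ at $\{p,p'\}$ has the same target and is joined to all four
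of them. Hence the square is a sum of four triangles.
\end{remark}

\begin{remark}\label{rem:sharp}
Each length in Theorem~\ref{theorem:main} is needed for a suitable graph. Let
$s\ne s'$ belong to $S$. The graph $\Sub((s,s,s),s)$ is complete on four
vertices, and its triangles are not sums of squares. The graph
$\Sub((s,s,s',s'),ss')$ is a square. Finally, let $n=\ord(ss')<\infty$, let
$\un{s}=(s,s',s,\ldots)$ have $n+2$ entries and let $w$ be the longest element
of $\langle s,s'\rangle$. The vertices of $\Sub(\un{s},w)$ are the sequences
with exactly two zeros, placed at cyclically consecutive positions. So this
graph is a single cycle of length $n+2$ (compare~\cite{CLS}).
\end{remark}

\end{document}
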